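\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\C}{\mathbb C}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{On the sign of the Gauss--Bonnet integrand in complex dimension four: K\"ahler metrics and split bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The algebraic Hopf conjecture asserts that a sign of the sectional curvature forces a sign of the Gauss--Bonnet integrand. For Riemannian metrics it is false from real dimension six on. We prove it for K\"ahler metrics in real dimension eight: nonnegative or nonpositive sectional curvature implies $c_4\geq0$ pointwise. If the metric is also Einstein, then $c_4\geq c_1^4/375$ pointwise.

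In terms of vector bundles, this is an instance of Griffiths' question on the top Chern form, whose answer is positive in ranks up to three and negative in ranks nine and higher. We settle a second instance in rank four, that of direct sums, by proving that the product of the second Chern forms of any two Griffiths positive bundles is weakly positive. The question for general bundles of rank four is not settled here.

The proofs use invariant theory, a scaling argument, and the isomorphism $\mathfrak{su}(4)\cong\mathfrak{so}(6)$.
\end{abstract}

\textbf{Keywords:}\ \ Algebraic Hopf conjecture, K\"ahler curvature tensors, Chern forms, Griffiths positivity, nonnegative biquadratic forms.

\vspace{0.3cm}
\textbf{Mathematics Subject Classification:}\ \ 53C55, 32Q05, 32L05, 15A63, 15A72.

\section{Introduction}

The questions studied below come from differential geometry, but each of them concerns a single tangent space. They are questions about polynomial invariants of nonnegative biquadratic forms, and the proofs are entirely algebraic. We describe both points of view.

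\noindent\textbf{Curvature and the Euler characteristic: From geometry to biquadratic forms.}
Hopf's conjecture predicts that a closed Riemannian manifold of dimension $2n$ has $\chi\geq0$ if its sectional curvature is nonnegative, and $(-1)^n\chi\geq0$ if it is nonpositive. The \textit{algebraic Hopf conjecture} is the stronger statement that the Gauss--Bonnet integrand has the corresponding sign at every point. Milnor proved it for $n=2$, see \cite{Chern}. Geroch \cite{Geroch} disproved it for $n\geq3$, see also \cite{Klembeck}. For K\"ahler metrics the problem goes back at least to Bishop and Goldberg \cite{BG}, and the case $n=3$ was studied further in \cite{Johnson}. The integrated inequalities are known for compact K\"ahler manifolds \cite{Gromov,DPS,JZ,CX}, but those proofs are global and do not give the sign of the integrand.

The Gauss--Bonnet integrand of a K\"ahler metric is the top Chern form of the tangent bundle. This links the problem with the question of Griffiths \cite{Griffiths} on the positivity of Chern forms. We recall the relevant notions.

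\begin{definition}
Let $E$ be a Hermitian holomorphic vector bundle with Chern curvature $R$.
\begin{itemize}
\item[(i)] $E$ is Griffiths positive if the Hermitian biquadratic form $\ip{R(y,\bar y)x}{x}$ is positive for all nonzero fibre vectors $x$ and tangent vectors $y$.
\item[(ii)] A real $(k,k)$-form is weakly positive if it restricts to a positive volume form on every complex $k$-dimensional subspace of every tangent space.
\end{itemize}
\end{definition}

Finski \cite{Finski} reformulated the weak form of Griffiths' question as the positivity of an invariant of positive linear maps, the double mixed discriminant. He also proved positivity under the stronger hypothesis of Nakano or dual Nakano positivity. The results closest to ours are collected in the next statement.

\begin{theorem}\label{th:known}
The following hold.
\begin{itemize}
\item[(i)] The second Chern form of a Griffiths positive bundle is weakly positive \cite{Griffiths,Fagioli}.
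\item[(ii)] The third Chern form of a Griffiths positive bundle is weakly positive \cite{Wan}.
\item[(iii)] The square of a weakly positive $(2,2)$-form on $\C^4$ is nonnegative \cite{BP}.
\item[(iv)] For every $r\geq9$, the top Chern form of a Griffiths positive bundle of rank $r$ can be negative on an open set \cite{Du}.
\end{itemize}
\end{theorem}

Part (ii) contains the algebraic Hopf conjecture for K\"ahler threefolds. Wan's proof normalizes the curvature by operator scaling \cite{Gurvits} and then averages a spectral inequality over a sphere. In rank four there are additional terms, coming from cycles of length four, which that argument does not control \cite[Remark 2.12]{Wan}. We use the same two devices, scaling and spherical averaging, and control the quartic terms for K\"ahler tensors by two further inequalities. We also extend (iii) from the square of one second Chern form to the product of two different ones. This does not follow from (i), since two weakly positive $(2,2)$-forms can have a negative product \cite{HK}.

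\section{Main Results}

Repeated indices are summed from $1$ to $4$. A \textit{K\"ahler tensor} on $\C^4$ is an array $H=(H^{ab}_{cd})$ with
\begin{equation}\label{sym}
H^{ab}_{cd}=H^{ba}_{cd}=H^{ab}_{dc}=\overline{H^{cd}_{ab}}.
\end{equation}
We put
$$H(x,y;u,v)=H^{ab}_{cd}x_ay_b\bar u_c\bar v_d,\qquad (\Ric H)^a_c=H^{ab}_{cb},\qquad \tr H=H^{ab}_{ab}.$$
At a point of a K\"ahler fourfold, in a unitary frame, the normalized curvature matrix is $\Omega^a_c=H^{ab}_{cd}\,i\,dz_b\wedge d\bar z_d$ for a K\"ahler tensor $H$, and $c_1=\tr\Omega$, $c_4=\det\Omega$. Set
\begin{equation}\label{Gk}
G_k(H)=\sum_{\sigma,\tau\in S_k}\sgn\sigma\,\sgn\tau\prod_{j=1}^kH^{a_{\sigma(j)}b_{\tau(j)}}_{a_jb_j},\qquad F(H)=\frac1{24}G_4(H).
\end{equation}
Expanding the determinant gives $c_4=F(H)\,dV$, where $dV=\bigwedge_j i\,dz_j\wedge d\bar z_j$. If $\Ric H=\lambda I$, then $c_1^4=24\lambda^4\,dV$.

The sectional curvature of the real plane spanned by $x$ and $y$ is a positive multiple of $H(x,y;x,y)-\operatorname{Re}H(x,x;y,y)$. Replacing $y$ by $e^{it}y$, we see that the sectional curvature is nonnegative exactly when
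\begin{equation}\label{sec}
|H(x,x;y,y)|\leq H(x,y;x,y)\quad\text{for all}\quad x,y\in\C^4.
\end{equation}
Our first result is the algebraic Hopf conjecture for K\"ahler fourfolds.

\begin{theorem}\label{th:1}
Let $M$ be a K\"ahler manifold of complex dimension four. Assume that the sectional curvatures at a point $p$ are all nonnegative or all nonpositive. Then the following hold at $p$.
\begin{itemize}
\item[1.] The Gauss--Bonnet integrand $c_4$ is nonnegative. It is positive if no sectional curvature at $p$ vanishes.
\item[2.] If the Ricci tensor at $p$ is a multiple of the metric, then $c_4\geq\frac1{375}\,c_1^4$.
\end{itemize}
\end{theorem}

The second result needs no K\"ahler symmetry.

\begin{theorem}\label{th:2}
Let $E$ and $E'$ be Griffiths positive bundles of ranks at least two on a complex manifold of dimension at least four. Then $c_2(E)\wedge c_2(E')$ is weakly positive. Consequently, $c_4$ is weakly positive for every Griffiths positive bundle of rank four that is an orthogonal direct sum of two nonzero holomorphic subbundles.
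\end{theorem}

\begin{remark}[Compact manifolds]
By Theorem~\ref{th:1}, a compact K\"ahler--Einstein fourfold of nonpositive sectional curvature satisfies $\chi(M)\geq c_1(M)^4/375$. In particular $\chi(M)>0$ unless $M$ is flat. Without the Einstein condition, $\chi(M)>0$ as soon as the sectional curvature is nonpositive everywhere and negative at one point.
\end{remark}

\begin{remark}[What remains open]
We do not decide the sign of $c_4$ for a general Griffiths positive bundle of rank four. Nor do we decide it for K\"ahler fourfolds of which only the bisectional curvature is known to have a sign, since Lemma~\ref{lem:sec} uses the left-hand side of (\ref{sec}).
\end{remark}

The constant $1/375$ is one third of the value of $c_4/c_1^4$ for metrics of nonzero constant holomorphic sectional curvature. We expect these metrics to be extremal.

\begin{conjecture}
Under the assumptions of part 2 of Theorem~\ref{th:1} one has $c_4\geq\frac1{125}\,c_1^4$.
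\end{conjecture}

Formula (\ref{F}) below confirms the conjecture for all tensors sufficiently close to one of nonzero constant holomorphic sectional curvature.

\section{Proof of Theorem 2.1}

\begin{proof}[Proof of Theorem~\ref{th:1}]
Since $F(-H)=F(H)$, we may assume (\ref{sec}). Both parts will follow from the implication
\begin{equation}\label{goal}
H\text{ satisfies (\ref{sec}) and }\Ric H=5I\quad\Longrightarrow\quad F(H)\geq40.
\end{equation}
We first carry out this reduction. Suppose that $\Ric H=\lambda I$. If $\lambda>0$, then rescaling and (\ref{goal}) give $F(H)\geq40(\lambda/5)^4=24\lambda^4/375$. If $\lambda=0$, then the nonnegative function $H(x,y;x,y)$ has mean zero on the product of the unit spheres, so $H=0$. This proves part 2.

Suppose next that the sectional curvature is positive, so that $H(x,y;x,y)\geq c|x|^2|y|^2$ for some $c>0$. For $g\in SL(4,\C)$ put
$$H^g(x,y;u,v)=H(gx,gy;gu,gv).$$
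This is a K\"ahler tensor satisfying (\ref{sec}). Moreover $F(H^g)=F(H)$, because $G_4$ is the contraction of $H^{\otimes4}$ with four alternating symbols. As $\tr H^g\geq c\,(\tr g^*g)^2$, the function $g\mapsto\tr H^g$ attains its minimum. At a minimum, differentiation in the traceless Hermitian directions shows that $\Ric H^g$ is a multiple of $I$, and the multiple is positive. Hence $F(H)>0$ by part 2. In the semidefinite case we apply this to $H+\varepsilon K$ and let $\varepsilon\to0$, where
$$K^{ab}_{cd}=\delta^a_c\delta^b_d+\delta^a_d\delta^b_c$$
is the tensor of constant positive holomorphic sectional curvature. This proves part 1.

It remains to prove (\ref{goal}). Since $\Ric K=5I$, we can write
$$H=K+B,\qquad \Ric B=0.$$
All norms and inner products of tensors are the standard ones, obtained by summing over all indices. Introduce the quadratic expressions
$$U^{ab}_{cd}=B^{ab}_{pq}B^{pq}_{cd},\qquad Y^{ab}_{cd}=B^{ap}_{cq}B^{bq}_{dp},$$
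$$V^{ab}_{cd}=\tfrac12(Y^{ab}_{cd}+Y^{ab}_{dc}),\qquad W^{ab}_{cd}=\tfrac12(Y^{ab}_{cd}-Y^{ab}_{dc}).$$
Then $U$ and $V$ are K\"ahler tensors, that is, Hermitian operators on $S^2\C^4$, while $W$ is a Hermitian operator on $\Lambda^2\C^4$. Put $s=|B|^2$ and $r=\Ric U$. Since $Y^{ab}_{cb}=0$ and $Y^{ab}_{bc}=r^a_c$, we have
\begin{equation}\label{ric}
\Ric V=\frac r2,\qquad \Ric W=-\frac r2,\qquad r=\frac s4I+\rho\quad\text{with}\quad\tr\rho=0.
\end{equation}
Let $U_0,V_0,W_0$ be the orthogonal projections of $U,V,W$ onto the kernel of $\Ric$. The orthogonal complement of this kernel is spanned by the identity and by the operators $\eta\otimes I+I\otimes\eta$ with $\tr\eta=0$. On $S^2\C^4$ such an operator has Ricci contraction $3\eta$ and squared norm $6|\eta|^2$. On $\Lambda^2\C^4$ these are $\eta$ and $2|\eta|^2$. The two spaces have dimensions $10$ and $6$, so
\begin{equation}\label{dec}
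\begin{aligned}
|U|^2&=|U_0|^2+\frac23|\rho|^2+\frac{s^2}{10},&\qquad
\ip UV&=\ip{U_0}{V_0}+\frac13|\rho|^2+\frac{s^2}{20},\\
|W|^2&=|W_0|^2+\frac12|\rho|^2+\frac{s^2}{24},&
|r|^2&=|\rho|^2+\frac{s^2}4.
\end{aligned}
\end{equation}

We record a complete contraction of K\"ahler tensors by a directed multigraph. There is one vertex for each factor, and each index gives an arrow from the factor where it is an upper index to the factor where it is a lower index. By (\ref{sym}) the contraction depends only on the graph. The term $(\sigma,\tau)$ of (\ref{Gk}) has the arrows $j\to\sigma(j)$ and $j\to\tau(j)$. If all factors equal $B$, then a graph with a loop gives zero, so only permutations without fixed points matter. For $k=4$ the $81$ pairs of such permutations are as follows. The last column is obtained by drawing the graph of each product listed there.
\begin{equation}\label{table}
\begin{array}{l|c|c|c}
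\text{pair }(\sigma,\tau)&\text{number}&\text{sign}&\text{contraction}\\ \hline
\text{equal involutions}&3&+&s^2\\
\text{distinct involutions}&6&+&|V|^2+|W|^2\\
\text{equal 4-cycles}&6&+&|U|^2\\
\text{mutually inverse 4-cycles}&6&+&|V|^2+|W|^2\\
\text{other pairs of 4-cycles}&24&+&\ip UV\\
\text{a 4-cycle and its square}&12&-&|V|^2-|W|^2\\
\text{a 4-cycle and another involution}&24&-&|r|^2
\end{array}
\end{equation}
Here we used $Y^{ab}_{cd}Y^{cd}_{ab}=|V|^2+|W|^2$ and $Y^{ab}_{dc}Y^{cd}_{ab}=|V|^2-|W|^2$.

\begin{lemma}\label{lem:F}
For every K\"ahler tensor $B$ with $\Ric B=0$ one has
\begin{equation}\label{F}
F(K+B)=120+3s-\frac{s^2}{120}+\frac23\ip B{U_0+V_0}+\frac14|U_0|^2+\ip{U_0}{V_0}+|W_0|^2.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:F}]
Regard $G_k$ as a symmetric multilinear form on K\"ahler tensors. We claim that
\begin{equation}\label{rec}
G_k(H_1,\dots,H_{k-1},K)=(5-k)(6-k)\,G_{k-1}(H_1,\dots,H_{k-1}).
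\end{equation}
A permutation in $S_k$ arises from one in $S_{k-1}$ either by adding $k$ as a fixed point, or by inserting $k$ into one of the $k-1$ arrows, which changes the sign. Therefore the summand $\delta^a_c\delta^b_d$ of $K$ contributes the factor $(4-(k-1))^2=(5-k)^2$.

Consider the summand $\delta^a_d\delta^b_c$. The terms in which both permutations fix $k$ contribute the factor $4$. Those in which exactly one does contribute $-2(k-1)$. In the remaining terms, $k$ is inserted into arrows $i\to\sigma(i)$ and $j\to\tau(j)$, where $\sigma,\tau\in S_{k-1}$, and contraction replaces these arrows by $i\to\tau(j)$ and $j\to\sigma(i)$. For $i=j$ the graph is unchanged, which gives the factor $k-1$. For $i\neq j$ the new graph is the same for $\tau$ and for $\tau\circ(ij)$, so these terms cancel. The total is $5-k$, and (\ref{rec}) follows.

Iterating (\ref{rec}), we get
$$F(K+B)=\sum_{k=0}^4\frac{(5-k)!}{k!}\,G_k(B).$$
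Here $G_0=1$, $G_1(B)=0$ and $G_2(B)=s$. The equal and the mutually inverse pairs of 3-cycles give $G_3(B)=2\ip BU+2\ip BV=2\ip B{U_0+V_0}$. Finally, (\ref{table}) and (\ref{dec}) give
$$\frac{G_4(B)}{24}=\frac{s^2}8+|W|^2+\frac14|U|^2+\ip UV-|r|^2
=-\frac{s^2}{120}+|W_0|^2+\frac14|U_0|^2+\ip{U_0}{V_0}.$$
Adding the five terms proves (\ref{F}).
\end{proof}

The main difficulty in (\ref{F}) is the term $\ip{U_0}{V_0}$, which has no sign. We bound it from below in two ways. The first bound does not use the curvature assumption.

\begin{lemma}\label{lem:alg}
For every K\"ahler tensor $B$ with $\Ric B=0$ one has
$$L_1:=\frac{s^2}3+2|\rho|^2+2|W_0|^2-\frac15|U_0|^2+\frac95\ip{U_0}{V_0}-\frac{14}5|V_0|^2\geq0.$$
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:alg}]
Let $T^{abc}_{def}=B^{ab}_{dp}B^{pc}_{ef}$, which is symmetric in $a,b$ and in $e,f$. Comparing graphs with (\ref{table}), we find the following inner products:
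\begin{itemize}
\item $|T|^2=|r|^2$;
\item the product of $T$ with $(T^{acb}_{def})$, and also with $(T^{abc}_{edf})$, equals $\ip UV$;
\item the product of $T$ with $(T^{acb}_{edf})$ equals $|V|^2-|W|^2$.
\end{itemize}
Let $\operatorname{Sym}$ denote the average over the permutations of $a,b,c$, and put
$$D^{abc}_{def}=\operatorname{Sym}\big(T^{abc}_{def}-T^{abc}_{edf}\big),\qquad Z=U-2V.$$
By (\ref{ric}) we have $\Ric Z=0$, so $Z=U_0-2V_0$. The inner products above and (\ref{dec}) give
\begin{equation}\label{D}
\frac32|D|^2=|r|^2+\ip UV-2|V|^2+2|W|^2=\frac{s^2}3+2|\rho|^2+2|W_0|^2+\ip Z{V_0}.
\end{equation}
Contracting the first upper index with the first lower index, we obtain
$$D^{abc}_{aef}=\tfrac13U^{bc}_{ef}-\tfrac23V^{bc}_{ef}=\tfrac13Z^{bc}_{ef}.$$
Now let $N^{abc}_{def}=\operatorname{Sym}(\delta^a_dZ^{bc}_{ef}-\delta^a_eZ^{bc}_{df})$. The same contraction gives $N^{abc}_{aef}=(2-\frac13)Z^{bc}_{ef}$. Both $D$ and $N$ are symmetric in the upper indices and skew in $d,e$. Hence
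$$\ip DN=\frac23|Z|^2,\qquad |N|^2=\frac{10}3|Z|^2.$$
It follows that $0\leq\frac32|D-\frac15N|^2=\frac32|D|^2-\frac15|Z|^2$. By (\ref{D}) the last expression is $L_1$.
\end{proof}

The second bound is where the sectional curvature enters.

\begin{lemma}\label{lem:sec}
If $H=K+B$ satisfies (\ref{sec}), then
$$L_2:=63s-\frac{21}{20}s^2-\frac73|\rho|^2-2\ip B{U_0}-|U_0|^2+\ip{U_0}{V_0}\geq0.$$
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:sec}]
For a K\"ahler tensor $Z$ write $Z[x]=Z(x,x;x,x)$. Fix a unit vector $x$, and consider the Hermitian matrix $A=(H^{ab}_{cd}x_a\bar x_c)_{b,d}$ and the complex symmetric matrix $S=(H^{ab}_{cd}x_ax_b)_{c,d}$. By the Takagi factorization, there is a unitary basis $y_1,\dots,y_4$ in which $S$ is diagonal. Thus (\ref{sec}) gives
$$|S|^2=\sum_j|H(x,x;y_j,y_j)|^2\leq\sum_jH(x,y_j;x,y_j)^2\leq|A|^2.$$
Substituting $H=K+B$, we find
$$|A|^2=7+2B[x]+V[x],\qquad |S|^2=4+4B[x]+U[x].$$
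Since $K[x]=2$, the tensor $Z=\frac32K-2B+V-U$ satisfies $Z[x]\geq0$. We also have $U[x]=\sum_{p,q}|B^{ab}_{pq}x_ax_b|^2\geq0$.

On the unit sphere of $\C^4$, the mean of $(xx^*)^{\otimes4}$ is $\frac1{840}$ times the sum of the $24$ permutation operators. Sorting the permutations by the number of indices that they exchange between $Z$ and $U$, we get
$$0\leq210\int Z[x]\,U[x]\,dx=\tr Z\,\tr U+4\ip{\Ric Z}{r}+\ip ZU,$$
where $dx$ is the invariant probability measure. By (\ref{ric}) and (\ref{dec}), the three terms on the right are
$$30s-\frac{s^2}2,\qquad 30s-\frac{s^2}2-2|\rho|^2,\qquad
3s-2\ip B{U_0}+\ip{U_0}{V_0}-|U_0|^2-\frac13|\rho|^2-\frac{s^2}{20}.$$
Their sum is $L_2$.
\end{proof}

We now combine the three lemmas. Collecting terms gives
\begin{equation}\label{comb}
F(H)-\frac18L_1-\frac19L_2=120-\frac{55}{12}s+\frac{s^2}{15}+\frac34|W_0|^2+\frac1{108}|\rho|^2+\frac1{360}J,
\end{equation}
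where
\begin{align*}
J&=139|U_0|^2+239\ip{U_0}{V_0}+126|V_0|^2+320\ip B{U_0}+240\ip B{V_0}+210|B|^2\\
&=120|U_0+V_0+B|^2+\frac12|U_0-V_0|^2+90\Big|B+\frac49U_0\Big|^2+\frac{13}{18}|U_0|^2+\frac{11}2|V_0|^2.
\end{align*}
Since $L_1,L_2,J\geq0$, we conclude from (\ref{comb}) that
$$F(H)\geq120-\frac{55}{12}s+\frac{s^2}{15}\geq120-\frac{15}4\Big(\frac{55}{12}\Big)^2=\frac{7915}{192}>40.$$
This proves (\ref{goal}) and the theorem.
\end{proof}

\begin{remark}[Two checks]
For the product of four projective lines one has $s=60$, $U_0=B$, $V_0=3B$. For the four-dimensional quadric one has $s=45/2$, $U_0=-4B$, $V_0=B/2$. In both cases $\rho=0$, $W_0=0$ and $L_1=0$. Formula (\ref{F}) gives $c_4/c_1^4=16/384$ and $6/512$ respectively, in agreement with the Chern numbers of these manifolds.
\end{remark}

\section{Proof of Theorem 2.2}

\begin{proof}[Proof of Theorem~\ref{th:2}]
We work at one point and restrict all forms to a four-dimensional subspace, identified with $\C^4$. The summation convention is no longer in force. In a unitary frame, $c_2(E)$ is the sum of the principal $2\times2$ minors of the curvature matrix, and each principal $2\times2$ block is Griffiths positive. Hence for the first assertion we may assume that both bundles have rank two.

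The wedge product defines a nondegenerate symmetric bilinear form on $\Lambda^2\C^4$, whose isotropic vectors are the decomposable bivectors. Call a basis $e_1,\dots,e_6$ that is orthonormal for this form a \textit{frame}. The homomorphism $\Lambda^2\colon SL(4,\C)\to SO(6,\C)$ is onto, so $SL(4,\C)$ acts transitively on frames, up to the signs of their vectors.

A real $(2,2)$-form is the same as a Hermitian form $P$ on $\Lambda^2\C^4$. It is weakly positive exactly when $P[z]:=P(z,z)>0$ for all isotropic $z\neq0$. In any frame, the product of the $(2,2)$-forms corresponding to $P$ and $P'$ is
\begin{equation}\label{wedge}
\sum_{a,b=1}^6P(e_a,e_b)\,P'(e_a,e_b)
\end{equation}
times a positive volume form. Compare \cite{BP}, where this description by $6\times6$ matrices is used to prove Theorem~\ref{th:known}(iii).

Expand the curvature matrix of a Griffiths positive bundle of rank two in terms of the identity and the three Pauli matrices. The coefficients are real $(1,1)$-forms, given by Hermitian $4\times4$ matrices $A_0,\dots,A_3$. Griffiths positivity says that
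\begin{equation}\label{pos}
A_0+t_1A_1+t_2A_2+t_3A_3>0\quad\text{for all}\quad t\in\mathbb R^3,\ |t|\leq1.
\end{equation}
Up to a positive constant, the second Chern form corresponds to
\begin{equation}\label{P}
P=\Lambda^2A_0-\sum_{i=1}^3\Lambda^2A_i.
\end{equation}
The vectors $e_a\pm ie_b$ are isotropic, so Theorem~\ref{th:known}(i) gives, in every frame,
\begin{equation}\label{pair}
P[e_a]+P[e_b]>0,\qquad a\neq b.
\end{equation}
We need one more family of linear inequalities.

\begin{lemma}\label{lem:test}
Let $P$ be given by (\ref{pos}) and (\ref{P}). For every frame and every $\theta\in[0,1]$,
\begin{equation}\label{test}
-P[e_1]+P[e_2]+P[e_3]+P[e_4]+P[e_5]+(1+\theta)P[e_6]>0.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:test}]
After a change of coordinates, we may assume that the frame is also orthonormal for the standard Hermitian product. The isomorphism $\mathfrak{su}(4)\cong\mathfrak{so}(6)$ then provides traceless Hermitian matrices $\gamma_{ab}$, $a<b$, such that $\Lambda^2\exp(it\gamma_{ab}/2)$ is the rotation by the angle $t$ in the plane of $e_a,e_b$. They are mutually orthogonal involutions. Two of them anticommute if they share exactly one index, and commute otherwise. The matrix $\Lambda^2\gamma_{ab}$ equals $1$ on $e_a,e_b$ and $-1$ on the other frame vectors.

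Write a Hermitian matrix as $A=\alpha I+\sum_{a<b}m_{ab}\gamma_{ab}$. Each quadratic form $A\mapsto(\Lambda^2A)[e_c]$ is invariant under conjugation by all the $\gamma_{ab}$, and is therefore diagonal in these coordinates. Consequently the left-hand side of (\ref{test}) equals $Q(A_0)-\sum_{i=1}^3Q(A_i)$, where
\begin{equation}\label{Q}
Q(A)=(4+\theta)\Big(\alpha^2-\sum_{b=2}^5m_{1b}^2\Big)-(4-\theta)m_{16}^2
-\theta\sum_{2\leq b<c\leq5}m_{bc}^2+\theta\sum_{b=2}^5m_{b6}^2.
\end{equation}

Two operations preserve both (\ref{pos}) and the left-hand side of (\ref{test}). The first is a proper orthochronous Lorentz transformation of $(A_0,\dots,A_3)$. The second is $A_i\mapsto g^*A_ig$, with $g$ in the closed subgroup of $SL(4,\C)$ generated by the matrices $\exp(t\gamma_{1b})$, $t\in\mathbb R$, $2\leq b\leq5$. Indeed, these matrices induce the changes of frame
\begin{equation}\label{boost}
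(e_a,e_b)\mapsto(e_a\cosh u+ie_b\sinh u,\ e_b\cosh u-ie_a\sinh u),\qquad u\in\mathbb R,
\end{equation}
with $a=1$, and (\ref{boost}) preserves $P[e_b]-P[e_a]$.

By (\ref{pos}), the trace of the transformed matrix $A_0$ tends to infinity as the pair of transformations tends to infinity. It therefore attains a minimum, and we may assume that this happens at the identity. The first order conditions, followed by a rescaling, give
\begin{equation}\label{norm}
\alpha(A_0)=1,\qquad m_{1b}(A_0)=0\ \ (2\leq b\leq5),\qquad \alpha(A_i)=0\ \ (1\leq i\leq3).
\end{equation}
Put $\mu=m_{16}(A_0)$. Since $A_0>0$, we have $|\mu|<1$.

The matrices $\gamma_{16},\dots,\gamma_{56}$ anticommute, so each of their real unit combinations is an involution. Hence $\sum_{b=1}^5m_{b6}(A)^2\leq\alpha(A)^2$ whenever $A\geq0$. Applying this to $A_0\pm A_i$ and adding, we obtain
\begin{equation}\label{b1}
\sum_{b=2}^5m_{b6}(A_i)^2\leq1-\mu^2,\qquad i=1,2,3.
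\end{equation}
Next, put $X=\sum_{2\leq b<c\leq5}m_{bc}(A_0)\gamma_{bc}$. Then
$$I+\mu\gamma_{16}+X=\tfrac12(A_0+\gamma_{16}A_0\gamma_{16})>0.$$
The matrix $X$ preserves the two eigenplanes of $\gamma_{16}$ and is traceless on each of them. Its eigenvalues on these planes are thus bounded in absolute value by $1+\mu$ and $1-\mu$ respectively, and
\begin{equation}\label{b2}
\sum_{2\leq b<c\leq5}m_{bc}(A_0)^2=\tfrac14\tr X^2\leq1+\mu^2.
\end{equation}
Inserting (\ref{norm})--(\ref{b2}) into (\ref{Q}), we arrive at
\begin{align*}
Q(A_0)-\sum_{i=1}^3Q(A_i)&\geq4+\theta-(4-\theta)\mu^2-\theta(1+\mu^2)-3\theta(1-\mu^2)\\
&=(4-3\theta)(1-\mu^2)>0.\qedhere
\end{align*}
\end{proof}

Let now $P$ and $P'$ correspond to $c_2(E)$ and $c_2(E')$. We claim that $P$ is diagonal in some frame. Suppose that a sequence of frames tends to infinity. After division by the largest length of a frame vector, a subsequence converges to six isotropic vectors, not all zero. Since $P$ is positive on nonzero isotropic vectors, $\sum_aP[e_a]$ tends to infinity. This sum therefore attains a minimum over all frames. At the minimum, differentiation along (\ref{boost}) shows that all entries $P(e_a,e_b)$ are real. A real rotation of the frame then diagonalizes $P$, as claimed.

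In this frame put $w_a=P[e_a]$ and $w'_a=P'[e_a]$. By (\ref{wedge}) we must show that $w\cdot w'>0$. Let $\mathcal T\subset\mathbb R^6$ be the set of all coordinate permutations of the vectors
$$(1,1,0,0,0,0),\qquad(-1,1,1,1,1,1+\theta),\quad0\leq\theta\leq1.$$
By (\ref{pair}) and Lemma~\ref{lem:test}, both $w$ and $w'$ have a positive inner product with every vector of $\mathcal T$. In particular $w\neq0$, so it suffices to write $w$ as a nonnegative combination of vectors of $\mathcal T$.

Call a nonnegative vector \textit{balanced} if no entry exceeds the sum of the others. Every balanced vector is a nonnegative combination of permutations of $(1,1,0,0,0,0)$, because these are the vertices of the polytope $\{v\in[0,1]^6:\sum v_a=2\}$. There are two cases.

\noindent\textbf{Case 1: All entries of $w$ are nonnegative.} Then (\ref{test}) with $\theta=0$, applied to all orderings of the frame, shows that $w$ is balanced.

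\noindent\textbf{Case 2: Some entry of $w$ is negative.} After reordering and rescaling, we may assume that $w_1=-1$ and that $w_6$ is the largest entry. By (\ref{pair}),
$$w=(-1,1,1,1,1,1)+(0,v_2,\dots,v_6),\qquad v_b\geq0.$$
Interchange $e_1$ and $e_6$ in (\ref{test}) and take $\theta=1$. This gives $v_6<1+v_2+\dots+v_5$. Hence $\theta_0=\max(0,v_6-v_2-\dots-v_5)$ belongs to $[0,1]$, and
$$w=(-1,1,1,1,1,1+\theta_0)+(0,v_2,\dots,v_5,v_6-\theta_0),$$
where the last vector is balanced. This proves the first assertion of the theorem.

For the second assertion, note that the summands of a Griffiths positive orthogonal direct sum $E\oplus E'$ are Griffiths positive. If both have rank two, then $c_4=c_2(E)\wedge c_2(E')$ and we are done. If their ranks are three and one, then $c_4=c_3(E)\wedge c_1(E')$. The first factor is weakly positive by Theorem~\ref{th:known}(ii), and the second is a positive $(1,1)$-form. Diagonalizing the second factor on a four-dimensional subspace expresses the product as a sum of four positive volume forms. This completes the proof.
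\end{proof}

\end{document}
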